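\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,mathtools,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A monotonicity approach to the hard edge of the Muttalib-Borodin ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Wang and Zhang on the hard edge asymptotics of the biorthogonal polynomials and the correlation kernel of Muttalib-Borodin ensembles. The ensemble is compared with the one for the linear potential through integration by parts, and its fluctuations are controlled by the FKG inequality. No Riemann-Hilbert problem or parametrix is needed. The proof covers every real $\theta\ge1$, improves the error term for the polynomials, and removes the convexity assumption from the limit theorem for the kernel.
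\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

\subsection{The model}

Fix $\theta\ge1$. For a weight $w$, let $\P_{N,w}$ be the law on $0<x_1<\dots<x_N$ with density
\begin{equation}\label{eq:model}
\frac1{Z_N[w]}\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_{j=1}^Nw(x_j).
\end{equation}
The Muttalib-Borodin ensemble of Laguerre type \cite{Mut,Bor} is the case $N=n$ and
\begin{equation}\label{eq:weight}
w(x)=x^\alpha e^{-nV(x)},\qquad \alpha>-1,\qquad \lim_{x\to\infty}V(x)/\log x=+\infty.
\end{equation}
Let $p_j,q_j$ be the monic polynomials of degree $j$ with $\int_0^\infty p_j(x)q_k(x^\theta)w(x)dx=\kappa_j\delta_{jk}$. The ensemble is determinantal, with kernel
\[
K_n(x,y)=w(x)\widehat K_n(x,y^\theta),\qquad \widehat K_n(x,y)=\sum_{j<n}\kappa_j^{-1}p_j(x)q_j(y).
\]

Borodin \cite{Bor} found the limit of $K_n$ at the origin for $V(x)=x$. Its universality in $V$ was proved for $\theta=1$ in \cite{Van}, for $1/\theta\in\mathbb N$ by Kuijlaars and Molag \cite{KM,Mol}, and for $\theta\in\mathbb N$ by Wang and Zhang \cite{WZ}, who also obtained the asymptotics of $p_n$ and $q_n$. Wang \cite{Wang} extended the analysis of \cite{WZ} to all $\theta>0$. All these proofs use the steepest descent method for Riemann-Hilbert problems. Their main difficulty is the parametrix at the origin, which is a matrix of Meijer G-functions in \cite{KM,Mol,WZ} and an infinite rank operator in \cite{Wang}. The purpose of this paper is to prove the two theorems of \cite{WZ} without this machinery.

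\subsection{Statement of main results}

Put $L(x,y)=\log|x-y|+\log|x^\theta-y^\theta|$ and $U^\sigma(x)=\int L(x,y)d\sigma(y)$. The equilibrium measure of $V$ is the unique probability measure $\mu$ on $[0,\infty)$ such that, for some constant $\ell$, we have $U^\mu\le V+\ell$, with equality on its support \cite{CR}. As in \cite{KM,WZ}, we call $V$ \emph{one-cut regular} if $\mu$ has support $[0,b]$, the inequality is strict on $(b,\infty)$, and $\mu$ has a continuous positive density $\psi$ on $(0,b)$ with
\[
\psi(x)\sim d_1x^{-\frac1{1+\theta}}\quad(x\to0),\qquad \psi(x)\sim d_2(b-x)^{\frac12}\quad(x\to b),\qquad d_1,d_2>0.
\]
We set
\[
\gamma=\frac\theta{1+\theta},\qquad c=b\theta(1+\theta)^{-1/\gamma},\qquad \rho=\frac{\pi d_1}{\theta\sin\frac\pi{1+\theta}},\qquad g_0=\int\log x\,d\mu(x),
\]
and write $J_{a,a'}(z)=\sum_{j\ge0}(-z)^j/(j!\,\Gamma(a+ja'))$ for Wright's function.

\begin{theorem}\label{thm:pq}
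Let $V$ be real analytic on $[0,\infty)$ and one-cut regular, and let $\delta<\min(1/2,1/\theta)$. As $n\to\infty$, uniformly for $z$ in compact subsets of $\C$,
\begin{align}
p_n\Big(\frac z{(\rho n)^{1+1/\theta}}\Big)&=(-1)^n\sqrt{2\pi}\,(c^\gamma\rho n)^{\frac{\alpha+1}\theta-\frac12}e^{ng_0}\Big(J_{\frac{\alpha+1}\theta,\frac1\theta}(\theta z)+O(n^{-\delta})\Big),\label{eq:p}\\
q_n\Big(\frac z{(\rho n)^{1+\theta}}\Big)&=(-1)^n\sqrt{2\pi}\,(\theta c^\gamma\rho n)^{\alpha+\frac12}e^{n\theta g_0}\Big(J_{\alpha+1,\theta}(\theta^\theta z)+O(n^{-\delta})\Big).\label{eq:q}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:K}
Let $V$ be real analytic on $[0,\infty)$ and one-cut regular. Uniformly for $x,y$ in compact subsets of $(0,\infty)$,
\begin{multline*}
\lim_{n\to\infty}\frac1{(\rho n)^{1+1/\theta}}K_n\Big(\frac x{(\rho n)^{1+1/\theta}},\frac y{(\rho n)^{1+1/\theta}}\Big)\\
=\theta^{\alpha+2}x^\alpha\int_0^1J_{\frac{\alpha+1}\theta,\frac1\theta}(\theta ux)J_{\alpha+1,\theta}\big((\theta uy)^\theta\big)u^\alpha du.
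\end{multline*}
\end{theorem}

\begin{rmk}
For $\theta\in\mathbb N$, Gauss's multiplication formula gives
\begin{align*}
z^{\theta-\alpha-1}G^{\theta,0}_{0,\theta+1}\big(\tfrac{\alpha-\theta+1}\theta,\dots,\tfrac\alpha\theta,0\,\big|\,z^\theta\big)&=(2\pi)^{\frac{\theta-1}2}\theta^{-\frac12}J_{\frac{\alpha+1}\theta,\frac1\theta}(\theta z),\\
G^{1,0}_{0,\theta+1}\big(0,-\tfrac\alpha\theta,\dots,\tfrac{\theta-1-\alpha}\theta\,\big|\,z^\theta\big)&=(2\pi)^{\frac{1-\theta}2}\theta^{\alpha+\frac12}J_{\alpha+1,\theta}\big((\theta z)^\theta\big).
\end{align*}
Hence Theorem \ref{thm:pq} with $\delta=1/(2\theta+1)$ is \cite[Theorem 1.1]{WZ}. Theorem \ref{thm:K} contains \cite[Theorem 1.3]{WZ}, whose hypothesis $xV''+V'>0$ implies one-cut regularity. This implication is due to \cite{KM,Mol}. Since it is written out there only for $\theta=1/2$, we prove it in Appendix \ref{app}.
\end{rmk}

\subsection{Proof strategy and methodological novelty}

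At negative arguments, $p_n$, $q_n$ and $\widehat K_n$ are ratios of partition functions with positive weights. Indeed, by Andr\'eief's identity (see \cite{DF}),
\begin{equation}\label{eq:ratios}
\begin{gathered}
(-1)^np_n(-\zeta_1)=\frac{Z_n[(x+\zeta_1)w]}{Z_n[w]},\qquad(-1)^nq_n(-\zeta_2)=\frac{Z_n[(x^\theta+\zeta_2)w]}{Z_n[w]},\\
\widehat K_n(-\zeta_1,-\zeta_2)=\frac{Z_{n-1}[(x+\zeta_1)(x^\theta+\zeta_2)w]}{Z_n[w]}.
\end{gathered}
\end{equation}
We deform the linear potential into $V$ and differentiate $\log Z_N$ along the way. Integration by parts (the loop equation) shows that the derivative is explicit, up to the expectation of one quadratic form in the fluctuations of the particles. We do not compute this expectation. We show that it is almost the same for all weights in \eqref{eq:ratios}, so that it cancels. Both theorems then follow from a single formula, Proposition \ref{prop:main}.

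Loop equations and transport between equilibrium measures are established tools for $\beta$-ensembles; see Johansson \cite{Joh}, Shcherbina \cite{Shc}, and Bekerman, Figalli and Guionnet \cite{BFG}. The total positivity of densities like \eqref{eq:model} is also classical \cite{KR}. What we add is the use of the resulting monotonicity for the estimates. It gives concentration of order one on every scale and for every weight. It also provides couplings under which one monotone statistic controls all the others. As a result we never have to invert the linearised equilibrium problem for a general test function.

The method is aimed at the origin. It does not give the asymptotics in the rest of the plane that the Riemann-Hilbert analysis provides, and we do not treat $\theta<1$.

\paragraph{Outline}
Section \ref{sec:pre} collects the formulas for the linear potential, the regularity of $\mu$ and the monotonicity lemma. Section \ref{sec:rig} bounds the fluctuations. Section \ref{sec:comp} compares partition functions, and Section \ref{sec:proofs} deduces the theorems.

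\paragraph{Notations}
We write $D=x\,d/dx$, $\Lambda=\sum_j\delta_{x_j}$ and $\la h,\sigma\ra=\int h\,d\sigma$, and we identify a measure with its density. For a kernel $Q$ we put $Q(x,\sigma)=\la Q(x,\cdot),\sigma\ra$ and $Q(\sigma',\sigma)=\la Q(\cdot,\sigma),\sigma'\ra$. The symbol $\lesssim$ hides constants independent of $n$ and of the interpolation parameter $t$, and $n$ is always large.

\section{Preliminaries}\label{sec:pre}

The theorems are unaffected by adding a constant to $V$ or by dilating $x$. We therefore assume $V(0)=0$ and $c=\theta$. Then $b=(1+\theta)^{1+1/\theta}$ and $\ell=U^\mu(0)=(1+\theta)g_0$.

\subsection{The linear potential}

Let $V_0(x)=x$. The function $X(v)=\theta v\,(v/(v-1))^{1/\theta}$ is real on the closed curve
\[
\mathcal C:\quad v=\frac{\sin(1+\theta)\varphi}{\sin\theta\varphi}\,e^{i\varphi},\qquad|\varphi|\le\frac\pi{1+\theta}.
\]
By \cite[Lemma 4.1]{CR}, it maps the exterior of $\mathcal C$ conformally onto $\C\setminus[0,b]$, and the interior minus $[0,1]$ conformally onto $\{|\arg z|<\pi/\theta\}\setminus[0,b]$. Let $v_{\rm out},v_{\rm in}$ be the inverse maps, and let $v(x)$ be the preimage of $x\in(0,b)$ on the upper half of $\mathcal C$. Let $\mu_0$ have density $\psi_0(x)=\theta\im v(x)/(\pi x)$. Comparing jumps and behaviour at $0$ and $\infty$ gives
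\[
\int\frac{z\,d\mu_0(y)}{z-y}=z-\theta v_{\rm out}(z),\qquad\int\frac{\theta z^\theta d\mu_0(y)}{z^\theta-y^\theta}=\theta v_{\rm in}(z).
\]
So $\mu_0$ has mass one and
\begin{equation}\label{eq:DU0}
DU^{\mu_0}(x)-x=\theta\re\big(v_{\rm in}(x)-v_{\rm out}(x)\big),
\end{equation}
which is zero on $(0,b)$ and negative for $x>b$. Thus $V_0$ is one-cut regular with equilibrium measure $\mu_0$, and letting $v\to0$ shows that its constant $\rho$ is $\theta^{-\gamma}$. Integration by parts gives
\begin{equation}\label{eq:mom}
\la x^{\theta s},\mu_0\ra=\frac1{2\pi is}\oint_{\mathcal C}X(v)^{\theta s}dv,\qquad \re s\ge0.
\end{equation}
For $0<s<1$, shrinking $\mathcal C$ to $[0,1]$ turns this into $\theta^{\theta s}\frac{\sin\pi s}{\pi s}\int_0^1v^{(1+\theta)s}(1-v)^{-s}dv$. Differentiating at $s=0$, we find $\la\log x,\mu_0\ra=\log\theta-1$.

Since $D_xL+D_yL=1+\theta$, we have $U^{(x\psi_0)'}=DU^{\mu_0}-1-\theta$, which equals $x-1-\theta$ on $[0,b]$. Hence the measure
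\begin{equation}\label{eq:omega}
\omega=\psi_0-(x\psi_0)'
\end{equation}
has mass one, and $U^\omega$ is constant on $[0,b]$.

Put $a_i=(\alpha+1+i)/\theta$. For the weight $x^\alpha e^{-x}$ the polynomials are classical \cite{Kon,Car}:
\[
p_n(x)=(-\theta)^ne^x\sum_{i\ge0}\frac{\Gamma(n+a_i)}{\Gamma(a_i)}\frac{(-x)^i}{i!},\qquad
q_n(y)=(-1)^n\sum_{j\le n}\binom nj\frac{\Gamma(\alpha+1+\theta n)}{\Gamma(\alpha+1+\theta j)}(-y)^j,
\]
and $\kappa_n=\theta^nn!\,\Gamma(\alpha+1+\theta n)$. These formulas hold for real $\theta$. Indeed, $q_n$ is orthogonal to lower powers because an $n$-th difference kills polynomials of lower degree, and Newton's interpolation formula gives $\int p_n(x)x^se^{-x}dx=\Gamma(s+1)\prod_{k<n}(s-\alpha-\theta k)$. The sum over the degrees telescopes to
\[
\widehat K_n(x,y)=e^x\sum_{i\ge0}\sum_{j<n}\frac{\Gamma(n+a_i)}{(n-1-j)!\,(a_i+j)}\frac{(-x)^i}{i!\,\Gamma(a_i)}\frac{(-y)^j}{j!\,\Gamma(\alpha+1+\theta j)}.
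\]
Now rescale to the weight $x^\alpha e^{-nx}$, and mark the resulting objects by a superscript $0$. Use Stirling's formula and $\Gamma(n+a)/\Gamma(n)=n^a(1+O((1+a)^{a+2}/n))$, which is uniform in $a\ge0$, term by term. This gives, locally uniformly in the complex variables,
\begin{equation}\label{eq:lag}
\begin{aligned}
(-1)^np^0_n(zn^{-1/\gamma})&=\sqrt{2\pi}\,(\theta/e)^nn^{a_0-\frac12}\big(J_{a_0,1/\theta}(z)+O(n^{-1/\theta})\big),\\
(-1)^nq^0_n(zn^{-1-\theta})&=\sqrt{2\pi}\,(\theta/e)^{\theta n}(\theta n)^{\alpha+\frac12}\big(J_{\alpha+1,\theta}(z)+O(n^{-1})\big),\\
n^{-\frac{\alpha+1}\gamma}\widehat K^0_n(z_1n^{-1/\gamma},z_2n^{-1-\theta})&\to\theta\int_0^1J_{a_0,1/\theta}(uz_1)J_{\alpha+1,\theta}(u^\theta z_2)u^\alpha du.
\end{aligned}
\end{equation}

\subsection{Regularity of the equilibrium measure}

\begin{lemma}\label{lem:reg}
Let $V$ be real analytic and one-cut regular, and let $F(x)=\mu([0,x])$. Then $F$ is analytic on $(0,b)$, it is an analytic function of $x^\gamma$ near $0$, and $(1-F(x))/(b-x)^{3/2}$ is analytic at $b$.
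\end{lemma}

\begin{proof}
The functions $g_r(z)=\int\log(y^r-z)d\mu(y)$, $r\in\{1,\theta\}$, are analytic off $[0,\infty)$ and continuous up to each side of the cut. For $0<x<b$, their values at $x^r\pm i0$ have imaginary part $\mp\pi F(x)$, and the two real parts add up to $V(x)+\ell$. Define
\[
E(u)=g_\theta(e^{\theta u})\quad(0\le\im u\le2\pi/\theta),\qquad E(u)=V(e^u)+\ell-g_1(e^u)\quad(-2\pi\le\im u\le0).
\]
The definitions agree on $(-\infty,\log b)$. So $E$ is analytic there, and so is $F(x)=-\pi^{-1}\im E(\log x)$. For $\re u$ very negative, $E$ is bounded and takes equal values on the top and bottom edges of the strip, whose width is $2\pi/\gamma$. Thus $E$ is analytic in $e^{\gamma u}$ near $0$.

Near $b$, the function $\phi(z)=\int(\log(z-y)+\log(z^\theta-y^\theta))d\mu(y)-V(z)-\ell$ has boundary values $\pm2\pi i(1-F)$ to the left of $b$. Hence $\phi(z)\sqrt{z-b}$ is analytic at $b$. The order of vanishing is fixed by $\psi\sim d_2(b-x)^{1/2}$.
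\end{proof}

\subsection{Monotonicity}

We use the following form of the FKG inequality \cite{FKG}, due to Preston \cite{Pre}; see also \cite{KR}. If probability densities $f,f'$ on a product of intervals satisfy $f(x)f'(y)\le f(x\wedge y)f'(x\vee y)$, then $\int\phi f\le\int\phi f'$ for every bounded increasing $\phi$. By Strassen's theorem \cite{Str}, the two laws then have a coupling with $x_j\le x'_j$ for all $j$.

In the next lemma all weights are integrable on a fixed interval $(0,B]$, and $\N_{N,w}(y)$ is the expected number of particles in $(y,B]$.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item[(a)] If $w'=rw$ with $r$ nondecreasing, or $w=rw'$ with $r$ nonincreasing, then $\P_{N,w}$ and $\P_{N,w'}$ can be coupled so that $x_j\le x_j'$.
\item[(b)] If $w'=x^{1+\theta}w$, then $\P_{N+1,w}$ and $\P_{N,w'}$ can be coupled so that $x_j'\le x_{j+1}$.
\item[(c)] We have $|\N_{N+1,w}-\N_{N,w}|\le1$ and $|\N_{N,we^h}-\N_{N,w}|\le1+\sup|Dh|$.
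\item[(d)] For every weight, $\log\E e^{\la h,\Lambda\ra}\le\E\la h,\Lambda\ra+(1+\sup|Dh|)\int_0^B|h'|dx$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels $(y-x)_+$ and $(y^\theta-x^\theta)_+$ are totally positive of order two. So Preston's condition holds factor by factor, which gives (a).

Given $x_1=s$, the other particles of $\P_{N+1,w}$ form the ensemble with weight $w'(x)(1-s/x)_+(1-s^\theta/x^\theta)_+$. Thus (b) follows from (a). Given $x_{N+1}=s$, the others have weight $w(x)(s-x)_+(s^\theta-x^\theta)_+$, and so are dominated by $\P_{N,w}$. Altogether,
\[
\N_{N,w}\le\N_{N,x^{1+\theta}w}\le\N_{N+1,w}\le\N_{N,w}+1.
\]
With $m=\lceil\sup|Dh|\rceil$, it follows that $\N_{N,we^h}\le\N_{N,x^{m(1+\theta)}w}\le\N_{N,w}+m$. Exchanging the two weights completes (c).

Finally, $\log\E_we^{\la h,\Lambda\ra}=\int_0^1\E_{we^{rh}}\la h,\Lambda\ra dr$ and $\E\la h,\Lambda\ra=Nh(0)+\int h'\N dx$. So (d) follows from (c).
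\end{proof}

\section{Fluctuations of the interpolating ensembles}\label{sec:rig}

For $0\le t\le1$, put $V_t=(1-t)V_0+tV$. Since $\mu_0$ and $\mu$ have the same support, $V_t$ is one-cut regular with equilibrium measure $\mu_t=(1-t)\mu_0+t\mu$. Its density $\psi_t$, distribution function $F_t$ and constant $\ell_t$ are affine in $t$, and a dot denotes $\partial_t$. Set
\[
\lambda_t=\lim_{x\to0}\big(\psi_t(x)/\psi_0(x)\big)^{1/\gamma},\qquad\text{so that}\qquad\lambda_0=1,\quad\lambda:=\lambda_1=\theta\rho^{1/\gamma}.
\]

\subsection{Admissible ensembles}

Fix a smooth probability density $\sigma_*$ with compact support in $(0,b)$. Singling out one particle, and using Jensen's inequality in the second line, we get for any weight
\begin{align}
\P_{N,w}(x_N>y)&=\frac{Z_{N-1}}{Z_N}\int_{x>y}w(x)\,\E_{N-1,w}\big[e^{\la L(x,\cdot),\Lambda\ra};\,x_{N-1}<x\big]dx,\label{eq:top}\\
\log\frac{NZ_N}{Z_{N-1}}&\ge\la\log(w/\sigma_*),\sigma_*\ra+\E_{N-1,w}\la U^{\sigma_*},\Lambda\ra.\label{eq:jensen}
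\end{align}
Consider the weights in \eqref{eq:ratios}, with $\zeta_1,\zeta_2\in[0,1]$ and potential $V$ or $V_0$, and the weight $e^{-nx}$. Since $U^{\sigma_*}$ is bounded below, \eqref{eq:jensen} is at least $-Cn$. The expectation in \eqref{eq:top} is at most $x^{(1+\theta)(N-1)}$. By \eqref{eq:weight}, there is therefore a fixed $B>b$ with $\P(x_N>B)=O(e^{-n})$ for all these weights. \emph{From now on all weights are restricted to $(0,B]$.} This changes \eqref{eq:ratios} by factors $1+O(e^{-n})$.

Let $x_0=n^{-1/(2\gamma)}$. We call the ensemble $(N,a,f)$, with $N$ particles and weight $w=x^ae^{f}e^{-nV_t}$, \emph{admissible} if $f$ is smooth on $(0,B]$, $w=O(x^{a'})$ at $0$ for some $a'>-1$, and
\[
|N-n|\lesssim1,\qquad-1<a\lesssim1,\qquad|f(B)|\lesssim1,\qquad|Df|\lesssim\frac{x_0}{x+x_0}.
\]
Its fluctuation is the signed measure
\begin{equation}\label{eq:nu}
\nu=\Lambda+\varepsilon\delta_0-n\mu_t,\qquad\varepsilon=\frac{a-(\theta-1)/2}{1+\theta}.
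\end{equation}

Fix a small $\beta>0$ with $2\beta<1-\gamma$. For $h$ continuous on $[0,B]$, we write $[h]_\kappa\lesssim H$ if $|h(0)|\lesssim H$ and $|D^jh|\lesssim Hx^\kappa$ for each $j\ge1$. Define
\[
\|\nu\|=\sup\big\{|\la h,\nu\ra|:\ |h(0)|\le1,\ |D^jh|\le x^\beta\text{ for }1\le j\le5\big\}.
\]
We always have $\|\nu\|\lesssim n$. By Lemma \ref{lem:mono}(c),
\begin{equation}\label{eq:samemean}
\|\E\nu-\E'\nu'\|\lesssim1\quad\text{for any two admissible ensembles with the same }t.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $b'\in(b,B)$. There is $c_1>0$ such that every admissible ensemble satisfies
\[
\E\|\nu-\E\nu\|^p\lesssim1\quad(p\ge1\text{ fixed}),\qquad\P(x_N>b')\lesssim e^{-c_1n+C\|\E\nu\|}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mono}(d), the variables $Y(s)=\la(1-s/x)_+,\Lambda-\E\Lambda\ra$ satisfy $\E e^{\pm Y(s)}\le e^2$. Taylor's formula for $xh(x)$ reads
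\[
h(x)=h(0)+\int_0^B(1-s/x)_+\,(Dh+D^2h)(s)\frac{ds}s.
\]
Hence $\|\nu-\E\nu\|\le2\int_0^B|Y(s)|s^{\beta-1}ds$, and Minkowski's inequality gives the first bound.

Next, $[U^{\sigma_*}]_\beta\lesssim1$ and $\la U^{\sigma_*},\mu_t\ra=\la V_t+\ell_t,\sigma_*\ra$. So by \eqref{eq:samemean}, the right side of \eqref{eq:jensen} is at least $n\ell_t-C(1+\|\E\nu\|)$. Choose a smooth $g$ with $g(y)=y$ on $[0,b]$ and $0\le g(y)\le\min(y,(b+b')/2)$. For $x\in[b',B]$, the function $h(y)=L(x,g(y))$ has $[h]_\beta\lesssim1$, and $L(x,y)\le h(y)$ for $y<x$. By Lemma \ref{lem:mono}(d), the expectation in \eqref{eq:top} is at most $\exp(nU^{\mu_t}(x)+C(1+\|\E\nu\|))$. The second bound follows because $U^{\mu_t}-V_t-\ell_t$ is uniformly negative on $[b',B]$.
\end{proof}

\subsection{The loop equation}

For a function $\eta$ on $[0,B]$, define the symmetric kernel
\[
Q_\eta(x,y)=\eta(x)D_xL+\eta(y)D_yL=(1+\theta)\eta(y)+(\eta(x)-\eta(y))W(x/y),
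\]
where $W(r)=\frac r{r-1}+\frac{\theta r^\theta}{r^\theta-1}$. Note that $Q_\eta(x,0)=(1+\theta)\eta(x)$ and $Q_\eta(x,x)=(1+\theta)\eta+2D\eta$.

\begin{lemma}\label{lem:Q}
If $[\eta]_\kappa\lesssim H$ with $2\beta\le\kappa<1$, then $[Q_\eta(\cdot,\nu)]_{\kappa-\beta}\lesssim H\|\nu\|$. In particular, $|Q_\eta(\nu,\nu')|\lesssim H\|\nu\|\,\|\nu'\|$.
\end{lemma}

\begin{proof}
In view of the formula for $Q_\eta(x,0)$, it suffices to show $|D_x^iD_y^jQ_\eta|\lesssim H\min(x,y)^\kappa$ for $i,j\ge1$. By symmetry let $x\le y$. If $x\le y/2$, then $W(x/y)$ and its derivatives are $O(x/y)$, while $\eta(x)-\eta(y)$ and its derivatives are $O(Hy^\kappa)$. If $x\ge y/2$, write $\eta(x)-\eta(y)=\log(x/y)\int_0^1(D\eta)(x^sy^{1-s})ds$, and note that $W(r)\log r$ is smooth.
\end{proof}

By a \emph{flux} we mean a function $\Phi$ on $[0,b]$, smooth on $(0,b)$, such that $\Phi(0)=0$, $\Phi'$ is integrable, and $\Phi(x)/\sqrt{b-x}$ is analytic at $b$. We attach to it the two functions
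\[
\eta=\frac\Phi{x\psi_t},\qquad k=-U^{\Phi'}\qquad\text{on }[0,b].
\]
Four fluxes will be used. For each of them, Lemma \ref{lem:reg} shows that $\eta$ and $k$ continue analytically to a fixed interval $[b,b'']$ with $b''<B$. Fix $b'\in(b,b'')$. We multiply $\eta$ by a fixed cutoff equal to $1$ near $[0,b']$ and to $0$ on $[b'',B]$. Beyond $b'$, the function $k$ may be any bounded extension. The first flux is
\begin{equation}\label{eq:flux1}
\Phi_1=F_0-F_1,\qquad k_1=\dot V+\dot\ell,\qquad[\eta_1]_\gamma\lesssim1,\qquad\eta_1(0)=-\dot\lambda_t/\lambda_t,\qquad\eta_1(b)=0.
\end{equation}
Since $\dot\psi_t+(x\eta_1\psi_t)'=0$, the flow of the vector field $x\eta_1$ transports $\mu_t$.

\begin{lemma}\label{lem:loop}
Let $\eta,k$ be attached to a flux, with $[\eta]_{2\beta}\lesssim n$ and $|k|\lesssim n$. For an admissible ensemble put
\[
\A=n\la k,\nu\ra+\tfrac12Q_\eta(\nu,\nu)+\la\eta Df,\Lambda\ra-\tfrac{1+\theta}2\varepsilon^2\eta(0).
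\]
If $G(x_1,\dots,x_N)$ is $C^1$ with $|G|,|D_jG|\lesssim n^2$, then
\[
|\E\A|+\Big|\Cov(G,\A)+\E\sum_j\eta(x_j)D_jG\Big|\lesssim n^C\,\P(x_N>b').
\]
\end{lemma}

\begin{proof}
Integrate $\sum_j\partial_j(x_j\eta(x_j)\,G\cdot\text{density})$. There are no boundary terms, since the density vanishes at collisions, $xw\to0$ at $0$, and $\eta=0$ near $B$. We get $\E[G\A'+\sum_j\eta(x_j)D_jG]=0$, where
\begin{align*}
\A'&=\sum_{i<j}Q_\eta(x_i,x_j)+\la\eta+D\eta+\eta D\log w,\Lambda\ra\\
&=\tfrac12Q_\eta(\Lambda,\Lambda)+\varepsilon Q_\eta(\delta_0,\Lambda)+\la\eta Df-n\eta DV_t,\Lambda\ra.
\end{align*}
Let $\tilde k=Q_\eta(\cdot,\mu_t)-\eta DV_t$. On $(0,b)$, taking principal values and using $DU^{\mu_t}=DV_t$,
\begin{equation}\label{eq:Xi}
\tilde k(x)=\text{p.v.}\!\int\Phi(y)\,\partial_yL(x,y)dy=-U^{\Phi'}(x)=k(x).
\end{equation}
The function $\tilde k$ is analytic on $[b,b']$, because $\eta$ is analytic there and $Q_\eta$ is built from divided differences. Hence $\tilde k=k$ on $[0,b']$. Moreover $\la\tilde k,\mu_t\ra=-\int(V_t+\ell_t)\Phi'dx=\la\eta DV_t,\mu_t\ra$, that is, $Q_\eta(\mu_t,\mu_t)=2\la\eta DV_t,\mu_t\ra$.

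Now substitute $\Lambda+\varepsilon\delta_0=n\mu_t+\nu$ in $\A'$. The terms of order $n^2$ cancel, and we obtain $\A$ with $\tilde k$ in place of $k$. Thus $\A'=\A$ on $\{x_N\le b'\}$, and both are polynomially bounded. Apply the identity to $G$ and to the constant $1$.
\end{proof}

\subsection{The mean for the linear potential}

\begin{lemma}\label{lem:base}
For $t=0$ and the ensemble $(n,0,0)$, we have $\|\E\nu\|\lesssim\log^2n$.
\end{lemma}

\begin{proof}
We may work with the weight $e^{-nx}$ on $(0,\infty)$. It suffices to prove, for real $\xi$,
\begin{equation}\label{eq:fourier}
\big|\la x^{i\theta\xi},\E\Lambda-n\mu_0\ra\big|\lesssim\min\big(n,\ |\xi|^{-1}(1+|\xi|)^4\log n\big).
\end{equation}
Indeed, for $h$ as in the definition of $\|\cdot\|$, the function $h-h(0)$ has an extension whose Fourier transform in $\log x$ is $O((1+|\xi|)^{-5})$, and we integrate \eqref{eq:fourier} against it. Let $\xi>0$ and $R=10(1+\xi)^3$. We may assume that $R/n$ is below a small constant, since otherwise \eqref{eq:fourier} is trivial.

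We have $\int\det[y_i^{s_k}]\prod_{i<j}(y_j-y_i)\prod_ie^{-y_i}dy_i=\prod_k\Gamma(s_k+1)\prod_{j<k}(s_k-s_j)$ over the ordered sector. Take $s_k=\theta k$ for $0\le k<n$, and shift one exponent at a time by $i\theta\xi$. The resulting sum is a sum of residues:
\[
\E\sum_j(nx_j)^{i\theta\xi}=-\frac1{2\pi\xi}\oint H(v)dv,\qquad H(v)=\frac{A(v+i\xi/2)}{A(v-i\xi/2)},\qquad A(v)=\Gamma(\theta v+1)\prod_{j=0}^{n-1}(v-j).
\]
The contour encloses the poles $j+i\xi/2$, $0\le j<n$, and not the poles $-m/\theta-i\xi/2$, $m\ge1$. We take it to consist of the part of $n\mathcal C$ in $|v|\ge R$, the arc of $|v|=R$ from the upper branch of $n\mathcal C$ to $-R$, the segment $[-R,R]$, and the arc from $R$ to the lower branch.

Let $S(v)=\theta\log(\theta v)+\log\frac v{v-n}$, and let $d$ be the distance from $v$ to $(-\infty,n]$. For $d\ge1$ we have $A'/A=S+O(1/d)$ and $S'=O(1/d)$. Therefore
\begin{equation}\label{eq:H}
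H(v)=e^{i\xi S(v)}\big(1+O((1+\xi)^2/d)\big)\qquad\text{if }d\ge(1+\xi)^2.
\end{equation}
By \eqref{eq:mom}, $n\la(nx)^{i\theta\xi},\mu_0\ra=-\frac1{2\pi\xi}\oint_{n\mathcal C}e^{i\xi S}dv$. On $n\mathcal C$ the function $S$ is real and $d\gtrsim|v|$. So the two integrals over the part $|v|\ge R$ of $n\mathcal C$ differ by $O((1+\xi)^2\log n)$. The rest of $n\mathcal C$ contributes $O(R)$.

It remains to show that $H=O(1)$ on the segment and the arcs. Write $H=H_1H_2$, where $H_1$ is the ratio of Gamma functions and $H_2$ the ratio of polynomials. On the real axis $|H_1|=|H_2|=1$. On both arcs $\im S\ge0$, because $\im S$ increases with $\arg v$ and vanishes on $n\mathcal C$. Thus \eqref{eq:H} bounds $H$ except where $|\im v|\le(1+\xi)^2$. On the upper arc near $-R$, we have $|H_1|\le1$, since $|\Gamma(x+iy)|$ decreases in $|y|$, and $(\log H_2)'=O(\xi/R)$. On the lower arc near $R$, we have $|H_2|\le1$ and $(\log H_1)'=O(\xi/R)$. In both cases $H=O(1)$, since $\xi(1+\xi)^2\le R$.
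\end{proof}

\subsection{The mean for general potentials}

\begin{prop}\label{prop:rig}
Every admissible ensemble satisfies $\E\|\nu\|^p\lesssim\log^{2p}n$ for fixed $p\ge1$, and $\P(x_N>b')\lesssim e^{-c_1n/2}$.
\end{prop}

\begin{proof}
By \eqref{eq:samemean} and Lemma \ref{lem:conc}, it suffices to show that $m_t=\E\nu$ satisfies $\|m_t\|\lesssim\log^2n$ for the ensemble $(n,0,0)$.

Suppose $\|m_t\|\le\sqrt n$ for $t\le\tau$. Then $\P(x_N>b')$ is exponentially small for these $t$. Take $h$ as in the definition of $\|\cdot\|$, and solve $\partial_th_t+\eta_1Dh_t=0$ with $h_\tau=h$. In the variable $\log x$, the flow has bounded displacement and bounded derivatives. So $h_t$ obeys the same bounds as $h$, up to a constant. Also $h_t(0)$ and $\la h_t,\mu_t\ra$ do not depend on $t$. Lemma \ref{lem:loop}, with the flux $\Phi_1$ and $G=\la h_t,\Lambda\ra$, gives
\[
\frac d{dt}\la h_t,m_t\ra=-\E\la\eta_1Dh_t,\Lambda\ra-n\Cov\big(G,\la\dot V,\Lambda\ra\big)=\tfrac12\Cov\big(G,Q_{\eta_1}(\nu,\nu)\big)+o(1).
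\]
With $\nu^\circ=\nu-m_t$, the last covariance equals
\[
\E\big[\la h_t,\nu^\circ\ra\big(2Q_{\eta_1}(m_t,\nu^\circ)+Q_{\eta_1}(\nu^\circ,\nu^\circ)\big)\big].
\]
By Lemmas \ref{lem:conc} and \ref{lem:Q}, this is $O(1+\|m_t\|)$. Hence $\|m_\tau\|\lesssim\|m_0\|+\int_0^\tau(1+\|m_t\|)dt$, and the same holds at all earlier times. Gronwall's inequality and Lemma \ref{lem:base} give $\|m_\tau\|\lesssim\log^2n$. Since $\|m_t\|$ is continuous in $t$, it never reaches $\sqrt n$, and the bound holds on $[0,1]$.
\end{proof}

From now on we omit the exponentially small errors in Lemma \ref{lem:loop}.

\section{Comparison of the partition functions}\label{sec:comp}

\subsection{The quadratic term}

Write $Q=Q_{\eta_1}$ and $G=Q(\nu,\nu)$.

\begin{prop}\label{prop:G}
For any two admissible ensembles with the same $t$, the values of $\E G$ differ by $O(n^{-1/2+13\beta})$.
\end{prop}

\begin{proof}
The function $u=x_0/(x+x_0)$ has $\la u,\mu_t\ra\lesssim x_0^\gamma=n^{-1/2}$ and $[u]_\beta\lesssim x_0^{-\beta}\le n^\beta$. By Proposition \ref{prop:rig}, $\E\la|Df|,\Lambda\ra\lesssim n^{1/2}$. So the bound on $\E\A$ in Lemma \ref{lem:loop} gives
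\begin{equation}\label{eq:small}
|\E\la k,\nu\ra|\lesssim n^{-1/2}\qquad\text{for every flux with }[\eta]_{2\beta}\lesssim1.
\end{equation}
We change $f$, $N$ and $a$ in turn.

\paragraph{Step 1: a monotone statistic}
Let $\kappa=\gamma+2\beta$, and let $\chi$ be a smooth cutoff equal to $1$ near $0$ and supported in $[0,b/2]$. The flux $\Phi_2=x^\kappa\chi-C_0x\psi_0$ has $[\eta_2]_{2\beta}\lesssim1$, and we may take $k_2=-U^{(x^\kappa\chi)'}+C_0(x-1-\theta)$ on $[0,B]$. From $\text{p.v.}\int_0^\infty y^{s-1}(1-y)^{-1}dy=\pi\cot\pi s$ we get
\[
Dk_2=-\pi\kappa\big(\cot\pi\kappa+\cot(\pi\kappa/\theta)\big)x^\kappa+O(x)+C_0x,
\]
where $O(x)$ comes from the cutoff. The sum of cotangents decreases on $(0,1)$ and vanishes at $\gamma$, so it is negative at $\kappa$. Hence $Dk_2\gtrsim x^\kappa$ on $(0,B]$ if $C_0$ is large.

\paragraph{Step 2: changing $f$ and $N$}
Suppose two admissible ensembles are coupled so that $\nu-\nu'$ has mass zero and $T(x)=(\nu-\nu')((x,B])\ge0$ for all $x$. By Step 1 and \eqref{eq:small},
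\[
\E\int_0^BT(x)x^{\gamma+2\beta}\frac{dx}x\lesssim\E\la k_2,\nu-\nu'\ra\lesssim n^{-1/2}.
\]
We have $G-G'=\la Q(\cdot,\nu+\nu'),\nu-\nu'\ra$. Apply Lemma \ref{lem:Q}, and use $T\le N$ for $x<n^{-4}$, to obtain
\begin{align*}
|G-G'|&\lesssim(\|\nu\|+\|\nu'\|)\int_0^BT(x)x^{\gamma-\beta}\frac{dx}x\\
&\lesssim(\|\nu\|+\|\nu'\|)\Big(n^{-1+4\beta}+n^{12\beta}\int_0^BT(x)x^{\gamma+2\beta}\frac{dx}x\Big).
\end{align*}
By Proposition \ref{prop:rig}, $\|\nu\|+\|\nu'\|\le n^\beta$ outside an event whose probability is smaller than any power of $n$. Therefore $\E|G-G'|\lesssim n^{-1/2+13\beta}$.

We use this in two situations. First, let $f^*=C\log(x/(x+x_0))$ with $C$ large. By Lemma \ref{lem:mono}(a), the ensemble $(N,a,f^*)$ dominates both $(N,a,f)$ and $(N,a,0)$. So $f$ may be replaced by $0$. Second, Lemma \ref{lem:mono}(b) couples $(N+1,a,0)$ with $(N,a+1+\theta,0)$ in the required way, because the missing particle is compensated in \eqref{eq:nu} by the increase of $\varepsilon$ by one. It remains only to change $a$ with $N$ fixed.

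\paragraph{Step 3: changing $a$}
Let $\sigma$ be the dilation by $x_0$ of a fixed smooth probability density supported in $[1,2]$. Then $f_0=U^\sigma-(1+\theta)\log x$ is a fixed function of $x/x_0$, with $|Df_0|\lesssim x_0/(x+x_0)$ and $[Df_0]_\beta\lesssim n^\beta$. For bounded $s\ge0$, the weight $x^ae^{sU^\sigma}e^{-nV_t}$ defines the admissible ensemble $(N,a+(1+\theta)s,sf_0)$. By Step 2, it suffices to bound $\frac d{ds}\E G$.

Put $h=Q(\cdot,\nu)$, so that $[h]_{\gamma-\beta}\lesssim\|\nu\|$. Since $d\varepsilon/ds=1$,
\begin{equation}\label{eq:ds}
\frac d{ds}\E G=2\E h(0)+\Cov\big(G,\la U^\sigma,\Lambda\ra\big).
\end{equation}
With $\omega$ as in \eqref{eq:omega}, take the flux $\Phi_3(x)=(\sigma-\omega)([0,x])$. Near $b$ it equals $1-F_0+x\psi_0$. It has $k_3=\text{const}-U^\sigma$ and $[\eta_3]_{2\beta}\lesssim x_0^{-\gamma-2\beta}\le n^{1/2+2\beta}$. Lemma \ref{lem:loop} gives
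\[
\Cov\big(G,\la U^\sigma,\Lambda\ra\big)=\frac2n\E\la\eta_3Dh,\Lambda\ra+\frac1n\Cov\Big(G,\tfrac12Q_{\eta_3}(\nu,\nu)+s\la\eta_3Df_0,\nu\ra\Big).
\]
By Lemma \ref{lem:Q} and Proposition \ref{prop:rig}, the last term is $O(n^{-1/2+4\beta})$. Replacing $\Lambda$ by $n\mu_t$ in the first term causes an error of the same size, and
\[
\la\eta_3Dh,\mu_t\ra=\int\Phi_3h'dx=\la h,\omega-\sigma\ra.
\]
Since $|h(0)-\la h,\sigma\ra|\lesssim x_0^{\gamma-\beta}\|\nu\|$, equation \eqref{eq:ds} becomes
\[
\frac d{ds}\E G=2\E\la Q(\cdot,\omega),\nu\ra+O(n^{-1/2+4\beta}).
\]

Finally, $\Phi_4=x\eta_1\omega$ is a flux, because $\eta_1(b)=0$, and it has $[\eta_4]_\gamma\lesssim1$. As $U^\omega$ is constant on $[0,b]$, the computation \eqref{eq:Xi} gives $Q(\cdot,\omega)=-U^{\Phi_4'}$ there. So we may take $k_4=Q(\cdot,\omega)$, and \eqref{eq:small} shows that $\frac d{ds}\E G=O(n^{-1/2+4\beta})$.
\end{proof}

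\subsection{The comparison formula}

Let $e_1,e_2\in\{0,1\}$, let $z_1,z_2\ge0$ be bounded, and put
\[
s_t=\lambda_tn^{1/\gamma},\qquad w_t(x)=x^\alpha\,(x+z_1s_t^{-1})^{e_1}\,(x^\theta+z_2s_t^{-\theta})^{e_2}\,e^{-nV_t(x)}.
\]
Let $\varepsilon$ be given by \eqref{eq:nu} with $a=\alpha+e_1+\theta e_2$.

\begin{prop}\label{prop:main}
There are numbers $\Psi_n$, independent of $N\in\{n-1,n\}$ and of $e_1,e_2,z_1,z_2$, such that for every $\delta<\min(1/2,1/\theta)$,
\[
\log\frac{Z_N[w_1]}{Z_N[w_0]}=\Psi_n+n(N+\varepsilon-n)(\ell-\ell_0)+\frac{1+\theta}2\,\varepsilon^2\log\lambda+O(n^{-\delta}).
\]
\end{prop}

\begin{proof}
We have $w_t=x^ae^fe^{-nV_t}$ with $f=e_1\log(1+z_1/(s_tx))+e_2\log(1+z_2/(s_tx)^\theta)$. With $\zeta=n^{-1/\gamma}$, we have $|Df|\lesssim\zeta/(x+\zeta)$, so the ensemble is admissible. By \eqref{eq:flux1}, $\partial_tf=-\eta_1(0)Df$. As $\dot V(0)=0$ and $\nu$ has mass $N+\varepsilon-n$,
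\begin{align*}
\frac d{dt}\log Z_N[w_t]&=-n\E\la\dot V,\Lambda\ra-\eta_1(0)\E\la Df,\Lambda\ra\\
&=-n\E\la k_1,\nu\ra+n(N+\varepsilon-n)\dot\ell-n^2\la\dot V,\mu_t\ra-\eta_1(0)\E\la Df,\Lambda\ra.
\end{align*}
Eliminating $n\E\la k_1,\nu\ra$ by Lemma \ref{lem:loop}, we get
\[
\frac d{dt}\log Z_N[w_t]=\Big(\tfrac12\E G-n^2\la\dot V,\mu_t\ra\Big)+n(N+\varepsilon-n)\dot\ell+\frac{1+\theta}2\varepsilon^2\frac{\dot\lambda_t}{\lambda_t}+\E\la(\eta_1-\eta_1(0))Df,\Lambda\ra.
\]
By Proposition \ref{prop:G}, the first bracket equals its value for the ensemble $(n,\alpha,0)$, up to $O(n^{-1/2+13\beta})$. Let $\Psi_n$ be the integral of that value over $t\in[0,1]$.

The last term is at most $C\E\la u,\Lambda\ra$, where $u=x^\gamma\zeta/(x+\zeta)$. Since $\gamma\ge1/2$, we have $n\la u,\mu_t\ra\lesssim n\zeta\log n=n^{-1/\theta}\log n$. Also $[u]_\beta\lesssim\zeta^{\gamma-\beta}\le n^{-1+2\beta}$, so $\E|\la u,\nu\ra|\lesssim n^{-1+3\beta}$. Integrate over $t$ and take $\beta$ small.
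\end{proof}

\section{Proofs of main results}\label{sec:proofs}

Put $s_1=\lambda n^{1/\gamma}=\theta(\rho n)^{1+1/\theta}$ as above, and recall that $\lambda^\gamma=c^\gamma\rho$ and $(\ell-\ell_0)/(1+\theta)=g_0-\log(\theta/e)$. We apply Proposition \ref{prop:main} to the numerator and the denominator of each ratio in \eqref{eq:ratios}. The number $\Psi_n$ cancels, and the other terms change as follows from denominator to numerator:
\[
\begin{array}{c|c|c|c}
&(N,e_1,e_2)&\text{change of }N+\varepsilon&\text{change of }\frac{1+\theta}2\varepsilon^2\\ \hline
p_n&(n,1,0)&1/(1+\theta)&\gamma\big(\frac{\alpha+1}\theta-\frac12\big)\\
q_n&(n,0,1)&\theta/(1+\theta)&\gamma\big(\alpha+\frac12\big)\\
\widehat K_n&(n-1,1,1)&0&\alpha+1
\end{array}
\]

\subsection{Proof of Theorem \ref{thm:pq}}

The first row of the table and \eqref{eq:lag} show that the polynomial
\[
P_n(z)=\frac{(-1)^np_n(z/s_1)}{\sqrt{2\pi}\,(c^\gamma\rho n)^{a_0-1/2}e^{ng_0}}
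\]
satisfies $P_n-J_{a_0,1/\theta}=O(n^{-\delta'})$ on $[-R,0]$, for every $R$ and every $\delta'<\min(1/2,1/\theta)$. By \eqref{eq:ratios}, $P_n(-z)$ has nonnegative coefficients. Thus $|P_n(z)|\le P_n(-|z|)$, and $P_n-J_{a_0,1/\theta}$ is bounded on $|z|\le R$ uniformly in $n$.

The two-constants theorem in this disc, slit along $[-R,0]$, gives
\[
P_n(z)-J_{a_0,1/\theta}(z)=O\big(n^{-\delta'\varpi_R(z)}\big),
\]
where $\varpi_R(z)$ is the harmonic measure of the slit. As $R\to\infty$, $\varpi_R\to1$ uniformly on compact sets. Choosing $\delta'>\delta$ and then $R$ large proves \eqref{eq:p}. The same argument with the second row proves \eqref{eq:q}. \qed

\subsection{Proof of Theorem \ref{thm:K}}

The third row of the table and \eqref{eq:lag} give, for $z_1,z_2\le0$,
\begin{equation}\label{eq:Khat}
s_1^{-\alpha-1}\widehat K_n\big(z_1/s_1,z_2/s_1^\theta\big)\to\theta\int_0^1J_{a_0,1/\theta}(uz_1)J_{\alpha+1,\theta}(u^\theta z_2)u^\alpha du.
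\end{equation}
By \eqref{eq:ratios}, the left side is a polynomial in $-z_1,-z_2$ with nonnegative coefficients. It is therefore locally bounded on $\C^2$, uniformly in $n$. By Vitali's theorem, \eqref{eq:Khat} holds locally uniformly on $\C^2$. Take $z_1=\theta x$ and $z_2=(\theta y)^\theta$, and note that $e^{-nV(z_1/s_1)}=1+O(n^{-1/\theta})$. This gives the theorem. \qed

\appendix
\section{A sufficient condition for one-cut regularity}\label{app}

We show that a real analytic $V$ satisfying \eqref{eq:weight} and $xV''+V'>0$ on $(0,\infty)$ is one-cut regular. The argument adapts the representation of equilibrium measures of Buyarov and Rakhmanov \cite{BR}.

Every inverse branch $v$ of $X$ satisfies $v-Dv=v/(1+\theta-\theta v)$. With \eqref{eq:DU0} and \eqref{eq:omega}, this shows that $\omega>0$ on its support and that $DU^\omega>0$ to the right of it. Let $\omega_r$ be the dilation of $\omega$ with support $[0,r]$. Then $DU^{\omega_r}(x)=u(x/r)$, where $u=0$ on $(0,1)$, $u>0$ on $(1,\infty)$, and $u$ is integrable at $1$ and bounded at infinity. Define
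\[
\tau(r)=\frac{\la DV,\omega_r\ra}{1+\theta},\qquad\mu^r=\int_0^r\omega_s\,d\tau(s),\qquad\text{so that}\qquad DU^{\mu^r}(x)=\int_0^{\min(x,r)}u(x/s)d\tau(s).
\]

We claim that $\int_0^xu(x/s)d\tau(s)=DV(x)$. Both sides are linear in $V$ and continuous for the $C^2[0,x]$ norm, so we may take $V=x^m$ with $m\ge1$. By homogeneity, the left side is then $C\,DV$ for some constant $C$, so $U^{\mu^1}=CV+\text{const}$ on $[0,1]$. Since $L(\omega_r,\omega_s)=\text{const}+(1+\theta)\log\max(r,s)$, differentiating $\la U^{\mu^1},\omega_r\ra$ in $\log r$ for $r<1$ gives $C\la DV,\omega_r\ra=(1+\theta)\tau(r)$. Hence $C=1$.

Under our hypotheses $DV$ increases to infinity, so $\tau(0)=0$, $\tau'>0$ and $\tau(\infty)=\infty$. Define $b$ by $\tau(b)=1$. By the claim, $D(U^{\mu^b}-V)$ vanishes on $(0,b)$ and is negative on $(b,\infty)$. Thus $\mu^b$ is the equilibrium measure, and the variational inequality is strict beyond $b$. The density $\psi(x)=\int_x^b\omega_s(x)\tau'(s)ds$ is continuous and positive on $(0,b)$. Finally, $\omega_1(y)$ is asymptotic to positive multiples of $y^{\gamma-1}$ at $0$ and of $(1-y)^{-1/2}$ at $1$. This gives the required behaviour of $\psi$ at both endpoints.

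\end{document}
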